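\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\def\dd{\mathinner{.\,.}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\LCP}{\mathtt{LCP}}
\newcommand{\LPref}{\mathsf{LPref}}
\newcommand{\LSuf}{\mathsf{LSuf}}
\newcommand{\slide}{\mathsf{slide}}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textbf{Problem} #1\par\textbf{Input:} #2\par\textbf{Output:} #3\end{minipage}}\par\medskip}

\title{Approximate Circular Pattern Matching via Greedy Marking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $k$-mismatch circular pattern matching (CPM), one looks for the substrings of a length-$n$ text that are within Hamming distance $k$ of a rotation of a length-$m$ pattern. Charalampopoulos et al.\ [ESA'22] proved, in the full version of their paper, that the reporting version takes $\Oh(n+(n/m)\cdot k^3)$ time and the decision version takes $\Oh(n+(n/m)\cdot k^2\log k/\log\log k)$ time. We give a short proof of this theorem that uses only textbook tools. A greedy marking rule, analyzed with one potential function, replaces the structural theory of approximate pattern matching. The proof also lowers the decision time to $\Oh(n+(n/m)\cdot k^2)$.

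In an independent section, we reprove their upper bounds for the edit distance without seaweed combing or Monge matrices. There, the decision time drops from $\Oh(nk\log^2 k)$ to $\Oh(nk\log k)$.
\end{abstract}

\section{Introduction}

A circular sequence, such as a plasmid or the contour of a shape, has no first letter, so a search for it has to allow every rotation. For noisy data, the search has to allow errors as well.

We write $[a\dd b]$ and $[a\dd b)$ for integer intervals and index strings from $0$. The \emph{rotations} of a string $P$ of length $m$ are the length-$m$ substrings of $PP$. The Hamming and edit distances are denoted by $\delta_H$ and $\delta_E$. A position $i$ of a text $T$ is an \emph{occurrence} if some substring starting at $i$ is within distance $k$ of a rotation of $P$.

\defproblem{$k$-Mismatch CPM (for $\delta_H$) and $k$-Edit CPM (for $\delta_E$)}
{Strings $T$ and $P$ of lengths $n$ and $m$, and an integer $k\ge1$.}
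{(\textbf{Reporting}) All occurrences. (\textbf{Decision}) One occurrence, if there is any.}

All our algorithms are deterministic and run on the word RAM. The alphabet consists of polynomially bounded integers.

\paragraph*{Upper bounds.}
The first worst-case bounds for $k$-Mismatch CPM were $\Oh(nk)$ and $\Oh(n+(n/m)\cdot k^4)$~\cite{JCSS}. They were improved in~\cite{ACPM}, which also treats the edit distance; see Table~\ref{tab}. Later work deals with few edits~\cite{STACS} and with small space~\cite{Online}. We know of no other proof of the bounds of~\cite{ACPM}.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c}
Metric & Version & \cite{ACPM} & This paper\\\hline
Hamming & reporting & $\Oh(n+(n/m)\cdot k^3)$ & same\\
Hamming & decision & $\Oh(n+(n/m)\cdot k^2\log k/\log\log k)$ & $\Oh(n+(n/m)\cdot k^2)$\\\hline
edit & reporting & $\Oh(nk^2)$ & same\\
edit & decision & $\Oh(nk\log^2k)$ & $\Oh(nk\log k)$
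\end{tabular}
\caption{Running times for approximate CPM.}\label{tab}
\end{table}

Our main subject is \cite[Theorem~1]{ACPM}. Section~\ref{sec:ham} proves it in the following stronger form.

\begin{theorem}\label{thm:ham}
$k$-Mismatch CPM can be solved in $\Oh(n+(n/m)\cdot k^3)$ time in the reporting version and in $\Oh(n+(n/m)\cdot k^2)$ time in the decision version.
\end{theorem}

The proof in~\cite{ACPM} imports three results of~\cite{CKW}: the structure theorem for $k$-mismatch occurrences, the bound for repetitive regions, and the non-circular $k$-mismatch algorithm. It also needs internal pattern matching, interval chains, unions of rectangles, fast integer sorting, and dynamic range minima. We use none of these, and rely on two ideas instead.
\begin{itemize}
\item Each periodic block marks the nearest \emph{still unmarked} violation of its period on either side. This yields $\Oh(k)$ marks, and $k$ mismatches disturb at most $3k$ of them. Hence a single round of voting isolates $\Oh(k)$ alignments, and all other matches are almost periodic.
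\item Suppose that a match is almost periodic with period $q$. If $q$ divides $m$, then rotating the pattern does not change its number of violations. If not, then only $\Oh(k)$ rotations are relevant at each text position. Either way, static range minima solve the decision version.
\end{itemize}

For the edit distance, let $\LPref_e[i]$ be the largest $z\le m$ such that $P[0\dd z)$ is within $e$ edits of a prefix of $T[i\dd n)$. The \emph{All-$k$-Edit-PrefMatch} problem~\cite{ACPM} asks for these values for all $i\in[0\dd n]$ and $e\in[0\dd k]$. Section~\ref{sec:edit} proves the next theorem, which covers \cite[Theorems~2--4]{ACPM}. As in that work, the range of interest is $k\le n$. We read $\log k$ as $\log(k+1)$.

\begin{theorem}\label{thm:edit}
For $k\le n$, All-$k$-Edit-PrefMatch and the decision version of $k$-Edit CPM can be solved in $\Oh(nk\log k)$ time, and the reporting version in $\Oh(nk^2)$ time.
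\end{theorem}

We do not address the \texttt{PILLAR}-model results or the lower bounds of~\cite{ACPM}.

\paragraph*{Ideas from earlier work.}
Voting with aperiodic blocks is a standard filter~\cite{ALP,CH,BKW}. Misperiods and Lemma~\ref{lem:scan} come from~\cite{BKW,JCSS}. Voting with aligned misperiods, and giving a periodic region a number of misperiods proportional to its length, appear in~\cite{CKW}. Our marking rule is a substitute for the repetitive regions of that paper, and its analysis resembles the usual exchange argument for greedy assignment. Equation~\eqref{eq:dist}, the two-part reporting scheme of Section~\ref{sec:rep}, and the reduction of Section~\ref{sec:editcpm} follow~\cite{ACPM}. The splicing of waves in Lemma~\ref{lem:splice} is due to Landau, Myers, and Schmidt~\cite{LMS}; we give a short proof and store the waves in search trees.

\paragraph*{Tools.}
Theorem~\ref{thm:ham} uses only the following known results.

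\begin{fact}\label{fact}\leavevmode
\begin{enumerate}
\item The suffix array of a string and its LCP array can be built in linear time~\cite{KSB}. After linear-time preprocessing of an array, a position of the minimum in any range can be found in $\Oh(1)$ time~\cite{BF}. Hence, after $\Oh(n+m)$-time preprocessing, the length of the longest common prefix or suffix of two substrings of $T\#PP$ (an $\LCP$ query) takes $\Oh(1)$ time.
\item Shortest periods and exact occurrences can be computed in linear time~\cite{KMP}.
\item Two doubly infinite strings with periods $q$ and $q'$ that agree on $q+q'$ consecutive positions are equal~\cite{FW}.
\end{enumerate}
\end{fact}

\section{\texorpdfstring{$k$}{k}-Mismatch CPM}\label{sec:ham}

We may assume that $m\le n$. Let $h=\lfloor m/2\rfloor$. Cover $T$ by $\Oh(n/m)$ substrings $U$, and $PP$ by $\Oh(1)$ substrings $V$, all with lengths in $[m\dd m+h]$, so that each length-$m$ substring lies in one of them. We treat each pair $(U,V)$ separately, in $\Oh(m+k^3)$ time for reporting and $\Oh(m+k^2)$ time for decision.

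A \emph{window} of $S\in\{U,V\}$ is a substring $S^{(p)}=S[p\dd p+m)$. Every window contains the positions $[h\dd m)$, which we call the \emph{core}. A pair $(p,x)$ is a \emph{match} if $\delta_H(U^{(p)},V^{(x)})\le k$, and it lies on the \emph{diagonal} $x-p$. We seek the first coordinates of matches. The \emph{range} of a diagonal $d$ is the interval of all $p$ for which $U^{(p)}$ and $V^{(p+d)}$ both exist. Only $\Oh(m)$ diagonals have a non-empty range.

\begin{lemma}[Scanning a diagonal]\label{lem:scan}
For a given $d$, the set of all $p$ such that $(p,p+d)$ is a match can be computed, as a union of $\Oh(k)$ intervals, in $\Oh(k)$ time.
\end{lemma}
\begin{proof}
Suppose that the range of $d$ is non-empty, and consider the positions $t$ with $U[t]\ne V[t+d]$. Using one $\LCP$ query for each, find the largest ones $l_0>\dots>l_k$ below $m$ and the smallest ones $r_0<\dots<r_k$ from $m$ on. Missing values are $-\infty$ and $+\infty$, respectively. A position $p$ in the range gives a match if and only if $l_i<p\le r_{k-i}-m$ for some $i\in[0\dd k]$.
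\end{proof}

We form unions of intervals by counting their endpoints in an array, which costs $\Oh(m)$ plus the number of intervals.

If $m<40k$, we scan all diagonals in $\Oh(k^2)$ time and are done. Otherwise, let $\ell=\lfloor m/(40k)\rfloor$. Then $m/\ell=\Oh(k)$, and the core has at least $20k\ell$ positions.

A \emph{background} is a string $\pi$, indexed by $\mathbb Z$, that has a period at most $\ell$. A position $t$ of $S$ is a \emph{misperiod} of $\pi$ if $S[t]\ne\pi[t]$. By Fact~\ref{fact}, two backgrounds that agree on $2\ell$ consecutive positions are equal.

A \emph{block} is an interval of $2\ell$ or $4\ell$ positions of $S$. It is \emph{periodic} if its content has a period at most $\ell$. In that case, exactly one background $\pi$ agrees with $S$ on the block, and we call the misperiods of $\pi$ the misperiods of the block. We can test periodicity and find the least period $q$ of $\pi$ in $\Oh(\ell)$ time.

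After that, two $\LCP$ queries find the first misperiod at or after any position $t$. First compare $S[t\dd t+q)$ with a copy of $\pi[t\dd t+q)$ inside the block. If they agree, compare the suffixes of $S$ starting at $t$ and $t+q$. Searching to the left is symmetric.

\subsection{Diagonals with Many Votes}

Fix $4k$ disjoint \emph{long blocks} of length $4\ell$ in the core of $U$. The \emph{short blocks} are the $\Oh(k)$ intervals $[2\ell i\dd 2\ell(i+1))$ that fit in $V$. We run the following procedure on $U$ with the long blocks, and on $V$ with the short blocks. Let $A$ and $B$ be the sets of positions marked in $U$ and $V$, respectively.

\begin{center}\fbox{\begin{minipage}{13.5cm}
\textbf{procedure} \emph{Mark}\smallskip

For each periodic block $b$, from left to right, perform two \emph{steps}:\smallskip

\quad 1. mark the nearest unmarked misperiod of $b$ to the right of $b$, if there is one;

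\quad 2. mark the nearest unmarked misperiod of $b$ to the left of $b$, if there is one.
\end{minipage}}\end{center}

A diagonal $d$ receives one \emph{vote}
\begin{itemize}
\item for each $t\in A$ with $t+d\in B$, and
\item for each aperiodic long block $b$ such that the content of $b$ in $U$ equals that of $b+d$ in $V$.
\end{itemize}
We call $d$ \emph{heavy} if it receives at least $k$ votes, and \emph{light} otherwise.

\begin{lemma}\label{lem:heavy}
After an $\Oh(n)$-time preprocessing shared by all pairs $(U,V)$, the heavy diagonals can be found and scanned in $\Oh(m+k^2)$ time.
\end{lemma}
\begin{proof}
The periods of all blocks take $\Oh(m)$ time. There are $\Oh(k)$ steps, and each skips $\Oh(k)$ marked misperiods, so marking takes $\Oh(m+k^2)$ time. The pairs in $A\times B$ cast $\Oh(k^2)$ votes.

In the preprocessing, use the suffix and LCP arrays to group the suffixes of $T\#PP$ by their first $4\ell$ letters. For each group, list the members that start in $PP$. This gives the exact occurrences in $PP$ of every long block. For an aperiodic block, they are more than $\ell$ apart, so there are $\Oh(k)$ of them.

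Thus $\Oh(k^2)$ votes are cast in total, and we count them in an array. Only $\Oh(k)$ diagonals are heavy, and we apply Lemma~\ref{lem:scan} to each.
\end{proof}

\subsection{Diagonals with Few Votes}

The next lemma is the main step of the proof. It says that a match aligns almost all the marks in its window of $U$ with marks of $V$.

\begin{lemma}\label{lem:stable}
Let $(p,p+d)$ be a match, let $W=[p\dd p+m)$, and let $X=\{t\in W: U[t]\ne V[t+d]\}$. If $c$ periodic long blocks intersect $X$, then $t+d\in B$ holds for all but at most $k+2c$ positions $t\in A\cap W$.
\end{lemma}
\begin{proof}
Shift the indices of $V$, with its blocks and marks, so that $d=0$. All long blocks lie in $W$. A periodic long block $b$ disjoint from $X$ contains a short block $b'$, which we call its \emph{partner}. The partner is periodic and has the same background. Hence $b$ and $b'$ have the same misperiods within $W\setminus X$.

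Partners are distinct and come in the same order as their long blocks. We can therefore interleave the two runs of \emph{Mark} so that each step of such a block $b$ is directly followed by the same step of $b'$. With $A$ and $B$ denoting the current sets of marks, let
\[
\Phi=\bigl|\,\bigl(X\cup(A\cap W)\bigr)\setminus B\,\bigr|.
\]
Initially, $\Phi=|X|\le k$. A step in $V$ never increases $\Phi$. A step in $U$ increases it by at most one, so the periodic long blocks without a partner contribute at most $2c$.

Now suppose that a step of a block $b$ with a partner $b'$ marks $t$ and increases $\Phi$. Then $t\in W\setminus(X\cup B)$, so $t$ is also an unmarked misperiod of $b'$ in $V$. Hence the step of $b'$ marks a position $t'\in W$ that lies between $b'$ and $t$, possibly $t$ itself. If $t'\notin X$, then $t'$ is a misperiod of $b$, on the same side as $t$ and no farther away. Since $t$ was the nearest unmarked one, $t'\in A$ by now. In either case $t'\in X\cup(A\cap W)$, so marking $t'$ decreases $\Phi$ again.

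At the end, therefore, $|(A\cap W)\setminus B|\le\Phi\le k+2c$.
\end{proof}

\begin{lemma}\label{lem:light}
If $(p,p+d)$ is a match and $d$ is light, then some background has fewer than $4k$ misperiods in the window $U^{(p)}$.
\end{lemma}
\begin{proof}
Keep the notation of Lemma~\ref{lem:stable}, and let $a$ be the number of aperiodic long blocks. At most $k-c$ of these intersect $X$, and the others vote for $d$. As $c\le k$, the number of votes for $d$ is at least
\[
(a-k+c)+(|A\cap W|-k-2c)\ \ge\ a+|A\cap W|-3k.
\]
Since $d$ is light, $|A\cap W|<4k-a$. The right-hand side is the number of periodic long blocks, so one of them marked nothing in $W$. The interval $W$ contains this block, so all misperiods of the block in $W$ were already marked when its turn came. Hence there are at most $|A\cap W|<4k$ of them.
\end{proof}

This reduces the light diagonals to a single instance of the following problem.

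\defproblem{\textsc{PeriodicMatch}}
{Substrings $U$ of $T$ and $V$ of $PP$ with lengths in $[m\dd m+h]$. Backgrounds $\alpha,\beta$ with least period $q$, and an integer $r$ such that $\alpha[t]=\beta[t+r]$ for all $t$. The set $I$ of misperiods of $\alpha$ in $U$ and the set $J$ of misperiods of $\beta$ in $V$, with $|I|,|J|<10k$. Diagonals $d\equiv r\pmod q$, and matches on them, are called \emph{synchronized}.}
{(\textbf{Reporting}) The first coordinates of all synchronized matches, and possibly of some other matches. (\textbf{Decision}) A synchronized match, if there is any.}

\begin{lemma}\label{lem:reduce}
In $\Oh(m+k^2)$ time, we can either conclude that no light diagonal has a match, or trim $U$ and $V$ to an instance of \textsc{PeriodicMatch} in which all matches from light diagonals survive and are synchronized.
\end{lemma}
\begin{proof}
Say that a background \emph{fits} $S\in\{U,V\}$ if it has fewer than $5k$ misperiods in the core of $S$. Take $10k$ disjoint blocks of length $2\ell$ in the core. Any two fitting backgrounds both agree with $S$ on one of these blocks. Hence at most one background fits, and it belongs to one of the blocks. We find it in $\Oh(m+k^2)$ time by listing, for each periodic block among them, up to $5k$ misperiods in the core. Let $\alpha$ and $\beta$ be the backgrounds that fit $U$ and $V$.

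Let $(p,p+d)$ be a match on a light diagonal, and let $\pi$ be given by Lemma~\ref{lem:light}. Then $\pi$ has fewer than $4k$ misperiods in $U^{(p)}$, and its shift $t\mapsto\pi[t-d]$ has fewer than $5k$ in $V^{(p+d)}$. Both windows contain the core, so these two backgrounds are $\alpha$ and $\beta$. Thus $\alpha[t]=\beta[t+d]$ for all $t$.

The shifts $d$ with this property form one residue class $r$ modulo the common least period $q$. We find it by searching for $\alpha[0\dd q)$ in $\beta[0\dd 2q)$. Next, we count the misperiods of $\alpha$ in every window of $U$, in $\Oh(m)$ total time. We trim $U$ to the union of the first and the last window with fewer than $5k$ misperiods. These windows overlap, so the result is a substring with fewer than $10k$ misperiods. We trim $V$ in the same way and shift $\alpha$, $\beta$, and $r$ to the new indices. If any of the objects sought does not exist, then no light diagonal has a match.
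\end{proof}

\subsection{The Reporting Version}\label{sec:rep}

Consider an instance of \textsc{PeriodicMatch}. The arrays
\[
f(p)=|I\cap[p\dd p+m)|\qquad\text{and}\qquad g(x)=|J\cap[x\dd x+m)|,
\]
indexed by the windows of $U$ and $V$, take $\Oh(m)$ time to compute.

On a synchronized diagonal $d$, the two backgrounds coincide. An aligned pair of positions with no misperiod is thus not a mismatch, and a pair with exactly one misperiod is a mismatch. Therefore,
\begin{equation}\label{eq:dist}
\delta_H(U^{(p)},V^{(p+d)})=f(p)+g(p+d)-s_d(p),
\end{equation}
where $s_d(p)$ corrects for aligned misperiods. Each $i\in I\cap[p\dd p+m)$ with $i+d\in J$ contributes $2$ to $s_d(p)$ if $U[i]=V[i+d]$, and $1$ otherwise.

\begin{lemma}\label{lem:rep}
The reporting version of \textsc{PeriodicMatch} can be solved in $\Oh(m+k^3)$ time.
\end{lemma}
\begin{proof}
Scan the $\Oh(k^2)$ diagonals $j-i$ with $(i,j)\in I\times J$. Then compute the minimum of $g$ in each residue class modulo $q$, and report every $p$ with
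\[
f(p)+\min\{g(x):x\equiv p+r\pmod q\}\le k.
\]
Each such $p$ gives a match because $s_d\ge0$. No match is missed on an unscanned synchronized diagonal $d$, because $s_d=0$ there.
\end{proof}

\subsection{A Faster Algorithm for the Decision Version}

So far, we have not used that $V$ is a substring of $PP$. It implies that $V[x]=V[x+m]$ for all $x\in[0\dd |V|-m)$.

\begin{lemma}\label{lem:divide}
If $q$ divides $m$, then $g$ is constant. Otherwise, each $p$ lies in the range of at most $|J|+1$ synchronized diagonals.
\end{lemma}
\begin{proof}
Let $x\in[0\dd |V|-m)$. If $q$ divides $m$, then $\beta[x]=\beta[x+m]$. So $x\in J$ if and only if $x+m\in J$, which gives $g(x+1)=g(x)$.

Otherwise, $m$ is not a period of $\beta$, so any $q$ consecutive integers include an $x$ with $\beta[x]\ne\beta[x+m]$. For each such $x\in[0\dd|V|-m)$, at least one of $x$ and $x+m$ is in $J$. These pairs are disjoint since $|V|-m\le m$. Hence $\lfloor(|V|-m)/q\rfloor\le|J|$, and each residue class modulo $q$ has at most $|J|+1$ elements in $[0\dd|V|-m]$.
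\end{proof}

\begin{lemma}\label{lem:dec}
The decision version of \textsc{PeriodicMatch} can be solved in $\Oh(m+k^2)$ time.
\end{lemma}
\begin{proof}
The \emph{events} of $i\in I$ are the values $p=i-m+1$ and $p=i+1$, at which $i$ enters and leaves the window. The function $f$ changes only at events, and $s_d$ changes only at events of those $i$ with $i+d\in J$. We cut the range of each synchronized diagonal $d$ into \emph{pieces}, where a cut at $p$ separates $p-1$ from $p$.
\begin{itemize}
\item If $q$ divides $m$, we cut at the events of all $i\in I$ with $i+d\in J$.
\item Otherwise, we cut at all events in the range.
\end{itemize}
In both cases, an event cuts $\Oh(k)$ diagonals; the second case uses Lemma~\ref{lem:divide}. So there are $\Oh(m+k^2)$ pieces. On each piece $s_d$ is constant, and so is one of $f$ and $g$: it is $g$ in the first case (Lemma~\ref{lem:divide}) and $f$ in the second. One static range minimum query on the other array therefore minimizes~\eqref{eq:dist} over the piece. We return a match if some minimum is at most $k$.

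To list the pieces, go through the events in increasing order and append each to the lists of the diagonals it cuts. The values of $s_d$ on the first pieces come from one pass over $I\times J$, and $s_d$ is updated in $\Oh(1)$ time at each cut. All this takes $\Oh(m+k^2)$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
For each of the $\Oh(n/m)$ pairs $(U,V)$, Lemma~\ref{lem:heavy} handles the heavy diagonals. Lemma~\ref{lem:reduce}, followed by Lemma~\ref{lem:rep} or Lemma~\ref{lem:dec}, handles the light ones. A pair costs $\Oh(m+k^3)$ time for reporting and $\Oh(m+k^2)$ time for decision, and the preprocessing costs $\Oh(n)$.
\end{proof}

\section{\texorpdfstring{$k$}{k}-Edit CPM}\label{sec:edit}

No string longer than $n+k$ is within $k$ edits of a substring of $T$, so we may assume that $m\le n+k\le2n$. Pad $P$ and $T$ on the right with infinitely many letters that match nothing.

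The \emph{alignment graph} has vertices $(x,y)$ for integers $x,y\ge0$. From $(x,y)$, there are edges of cost $1$ to $(x+1,y)$ and to $(x,y+1)$. There is also an edge to $(x+1,y+1)$, of cost $0$ if $P[x]=T[y]$ and of cost $1$ otherwise. The graph is planar, and the distance from $(0,i)$ to $(x,y)$ is $\delta_E(P[0\dd x),T[i\dd y))$. We say that $(x,y)$ lies in row $x$ and on diagonal $y-x$.

The \emph{wave} $F_i^e$ maps each diagonal $d$ to the last row in which $d$ has a vertex within distance $e$ of $(0,i)$. The value $F_i^e[d]$ is finite if $|d-i|\le e$, and is $-\infty$ otherwise. Padding letters never help an alignment, so
\begin{equation}\label{eq:lpref}
\LPref_e[i]=\min\bigl(m,\ \max_d F_i^e[d]\bigr).
\end{equation}
We use the following textbook description of waves. Let $\slide_d(x)$ be $x$ plus the length of the longest common prefix of $P[x\dd\infty)$ and $T[x+d\dd\infty)$, and let $\slide_d(-\infty)=-\infty$.

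\begin{fact}[Landau and Vishkin~\cite{LV}]\label{fact:lv}
Along a diagonal, the finite distances from $(0,i)$ are non-decreasing. Moreover, $F_i^0[i]=\slide_i(0)$ and $F_i^{e+1}=\Psi(F_i^e)$, where
\[
\Psi(F)[d]=\slide_d\bigl(\max\{F[d-1],\ F[d]+1,\ F[d+1]+1\}\bigr).
\]
\end{fact}

The operator $\Psi$ is monotone and does not depend on $i$.

\subsection{An Algorithm for All-\texorpdfstring{$k$}{k}-Edit-PrefMatch}

Fix $i$. We build the new waves $N^e=F_i^e$ from the old waves $O^e=F_{i+1}^e$, with the convention $O^{-1}\equiv-\infty$. Fact~\ref{fact:lv} gives $O^0\le N^1$ and $N^0\le O^1$ pointwise. Applying $\Psi$ repeatedly, we get
\begin{equation}\label{eq:sandwich}
O^{e-1}\le N^e\le O^{e+1}\qquad\text{for all }e\ge0.
\end{equation}

\begin{lemma}\label{lem:cross}
Let $d<d'$ and $e,e'\ge0$. If $N^e[d']>O^{e'-1}[d']$, then $N^e[d]\ge O^{e'}[d]$.
\end{lemma}
\begin{proof}
We may assume that $O^{e'}[d]$ is finite. Take a path $\nu$ of cost at most $e$ from $(0,i)$ to row $N^e[d']$ of diagonal $d'$. Take a path $\omega$ of cost at most $e'$ from $(0,i+1)$ to row $O^{e'}[d]$ of diagonal $d$. Extend both forever along their final diagonals. The extended paths change their left-to-right order, so they share a vertex $w$. It cannot lie on both extensions, since $d\ne d'$.

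If $w$ is on the extension of $\nu$, then $\omega$ passes through $w$ and must still pay to leave diagonal $d'$. This gives $O^{e'-1}[d']\ge N^e[d']$, contrary to the assumption. If $w$ is on the extension of $\omega$, then $\nu$ passes through $w$, which gives $N^e[d]\ge O^{e'}[d]$.

Otherwise, $w$ is on both original paths, and we exchange their parts after $w$. The resulting paths cost at most $e+e'$ together. The one from $(0,i+1)$ costs at least $e'$, because $N^e[d']>O^{e'-1}[d']$. So the one from $(0,i)$ costs at most $e$, and $N^e[d]\ge O^{e'}[d]$.
\end{proof}

Let $a_e=\max\{d:N^e[d]>O^e[d]\}$ and $b_e=\max\{d:N^e[d]>O^{e-1}[d]\}$. The diagonal $i-e$ belongs to both sets, and $i-e\le a_e\le b_e\le i+e$.

\begin{lemma}[cf.~\cite{LMS}]\label{lem:splice}
We have $a_{e+1}\le a_e+1$, $b_{e+1}\le b_e+1$, and
\[
N^e[d]=\begin{cases}
O^{e+1}[d]&\text{if }d<a_e,\\
O^{e}[d]&\text{if }a_e<d<b_e,\\
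O^{e-1}[d]&\text{if }d>b_e.
\end{cases}
\]
\end{lemma}
\begin{proof}
Lemma~\ref{lem:cross} gives $N^e\ge O^{e+1}$ to the left of $a_e$, and $N^e\ge O^e$ to the left of $b_e$. By definition, $N^e\le O^e$ to the right of $a_e$, and $N^e\le O^{e-1}$ to the right of $b_e$. Together with~\eqref{eq:sandwich}, this proves the three equalities. Applying $\Psi$ to the last two inequalities gives $N^{e+1}\le O^{e+1}$ to the right of $a_e+1$, and $N^{e+1}\le O^e$ to the right of $b_e+1$.
\end{proof}

\begin{lemma}\label{lem:allk}
All-$k$-Edit-PrefMatch can be solved in $\Oh(nk\log k)$ time.
\end{lemma}
\begin{proof}
Store the $\Oh(k)$ finite entries of each wave in a balanced search tree, keyed by diagonal and augmented with subtree maxima. Lookup, insertion, split, and join take $\Oh(\log k)$ time~\cite{Tarjan}, and path copying keeps their arguments intact. By Fact~\ref{fact:lv}, any single entry of a wave can be computed from the preceding wave in $\Oh(\log k)$ time.

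Compute $F_n^0,\dots,F_n^k$ entry by entry, in $\Oh(k^2\log k)$ time. Then process $i=n-1,\dots,0$ as follows. The wave $N^0$ has one finite entry, and $a_0=b_0=i$. For $e=1,\dots,k-1$, find $a_e$ by testing $d=a_{e-1}+1,\,a_{e-1},\,a_{e-1}-1,\dots$ until $N^e[d]>O^e[d]$, and find $b_e$ likewise. Since $a_e,b_e\ge i-k$, the numbers of tests telescope to $\Oh(k)$ over all $e$. By Lemma~\ref{lem:splice}, we can assemble $N^e$ from three ranges of old waves and the entries at $a_e$ and $b_e$, using $\Oh(1)$ tree operations. Finally, compute $N^k$ entry by entry.

Each $i$ takes $\Oh(k\log k)$ time, and by~\eqref{eq:lpref} the answers can be read at the roots.
\end{proof}

\subsection{Reporting and Decision}\label{sec:editcpm}

\begin{proof}[Proof of Theorem~\ref{thm:edit}]
Compute all values $\LPref_e[j]$ using Lemma~\ref{lem:allk}. Split an alignment of a rotation $P[m-z\dd m)\,P[0\dd m-z)$ where its two parts meet. This shows that $i$ is an occurrence if and only if some $j\in[i\dd n]$, $z\in[0\dd m]$, and $e\in[0\dd k]$ satisfy
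\begin{equation}\label{eq:split}
\delta_E\bigl(P[m-z\dd m),\,T[i\dd j)\bigr)\le e\qquad\text{and}\qquad m-z\le\LPref_{k-e}[j].
\end{equation}
Fix $j$. In $\Oh(k^2)$ time, compute the waves $G^0,\dots,G^k$ from $(0,0)$ for the reversals of $P$ and $T[0\dd j)$. For fixed $e$ and $d=j-i-z\in[-e\dd e]$, the first condition of~\eqref{eq:split} says that $z\le G^e[d]$. The second condition, and the requirements $0\le z\le m$ and $0\le z+d\le j$, also bound $z$ from below or above. So the resulting positions $i=j-d-z$ form an interval. We obtain $\Oh(k^2)$ intervals for each $j$, and their union over all $j$ takes $\Oh(nk^2)$ time. This solves the reporting version.

For the decision version, let $\LSuf_e[j]$ be the length of the longest suffix of $P$ within $e$ edits of a suffix of $T[0\dd j)$. Lemma~\ref{lem:allk}, applied to the reversed strings, gives these values. Condition~\eqref{eq:split} can be met for $j$ exactly when $\LSuf_e[j]+\LPref_{k-e}[j]\ge m$ for some $e\in[0\dd k]$. If there is such a $j$, we run the reporting step for it alone and obtain an occurrence in $\Oh(k^2)$ further time.
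\end{proof}

\end{document}
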